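# Elliptic Clifford algebras and generic quantum ℙ³s

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct four-dimensional Artin–Schelter regular algebras from an elliptic curve with an involution, a line bundle of degree four and a pencil of degree eight. They are noetherian domains, and they are dense in two eight-dimensional irreducible components of the moduli space of quantum ℙ³s. On one component the general algebra has twenty point modules and a smooth irreducible line scheme of genus 21. This disproves the conjecture of Chandler and Vancliff on the line scheme of the most generic quantum ℙ³. The construction also gives a fourteen-parameter family of regular ℤ-algebras whose general member does not come from a graded algebra.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. A *quantum ℙ³* is a quadratic Artin–Schelter (AS) regular algebra $A=T(V)/(R)$ of global dimension four with Hilbert series $(1-t)^{-4}$. Thus $\dim V=4$ and $\dim R=6$. When $A$ is noetherian, Auslander regular and Cohen–Macaulay, its line scheme is isomorphic to the scheme of tensors of rank at most two in $\mathbb P(R)\cong\mathbb P^5$ [SV1, Lemma 2.5].

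### Previous results

Artin, Tate and Van den Bergh [ATV1] showed that a generic quantum ℙ² is described by a smooth elliptic curve, an automorphism and a line bundle. A long-standing goal is a similar description of generic quantum ℙ³s; see [Va].

By a count of Van den Bergh, such an algebra should have twenty points and a one-dimensional line scheme. Shelton and Vancliff showed that a one-dimensional line scheme determines the relations [SV1, SV2]. The first example with both properties is due to Shelton and Tingey [ShT], and Cassidy and Vancliff [CaV] found families of them.

Chandler and Vancliff [ChV] computed the line scheme of one such family and found seven components. They conjectured that *the line scheme of the most generic quadratic quantum ℙ³ is a union of two spatial and four planar elliptic curves*. Later computations gave line schemes with eight components [TV] and seven components [CS2]. A one-dimensional line scheme always has degree 20 [CSV]. To my knowledge, no example was known in which it is smooth, or even integral.

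On the moduli side, Pym [Py] described the deformations of the polynomial ring. Bhatoy, Ingalls, LaRoche and Nookala [BILN] determined by computer which of many known families fill out components. The preprint [N] treats algebras whose Nakayama automorphism has distinct eigenvalues. The algebras below have scalar Nakayama automorphism.

### The algebras

Let $E$ be a smooth projective curve of genus one and $H$ a line bundle of degree two. Let $\sigma$ be the involution of the double cover $x:E\to\mathbb P^1$ given by $H$. We write a bar for $\sigma^*$. For a line bundle $L$ of degree four, put
$$U=H^0(L),\qquad V=U^*,\qquad M=L\otimes\bar L\cong H^{4},\qquad \lambda=L\otimes H^{-2}\in\operatorname{Pic}^0E .$$
The involution $q\mapsto\bar q$ of $H^0(M)$ has a five-dimensional even part, pulled back from $\mathbb P^1$, and a three-dimensional odd part.

A *datum* is a tuple $(E,\sigma,L,W)$, where $W\subset H^0(M)$ is a base-point-free pencil with $\bar W=W$. It defines a map $f:E\to\mathbb P^1$ of degree eight. Choose a basis $q_1,q_2$ of $W$ with $\bar q_i=\chi_iq_i$. Odd sections vanish at the fixed points of $\sigma$, so we may take $\chi_1=1$. The sign $\chi_2$ is the *type* of the datum.

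Let $v(e)\in V$ denote evaluation at $e\in E$. The *elliptic Clifford algebra* $A$ of the datum is generated by $V$ in degree one and $z_1,z_2$ in degree two, with relations
$$v(e)\,v(\sigma e)=q_1(e)z_1+q_2(e)z_2\qquad(e\in E).\tag{1}$$
Both sides take values in the fibre $M_e$.

The $z_i$ can be eliminated. The map $U\otimes U\to H^0(M)$, $u\otimes u'\mapsto u\bar u'$, is onto. Hence $S=H^0(M)^*$ is a subspace of $V\otimes V$, spanned by the tensors $v(e)\otimes v(\sigma e)$. Then
$$A=T(V)/(R),\qquad R=W^\perp\subset S.$$

### New results

**Theorem 1.** Every elliptic Clifford algebra is a quantum ℙ³. It is a Koszul, noetherian, Auslander regular and Cohen–Macaulay domain. If $\lambda$ has infinite order, it is not finite over its centre.

**Theorem 2.**

1. If $\lambda^2\not\cong\mathcal O$, the line scheme of $A$ is isomorphic to the curve
$$X_f=\{Z\in\operatorname{Sym}^2E:\ Z\text{ lies in a fibre of }f\}.$$
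2. For a general datum of type $-$, the line scheme is a smooth irreducible curve of degree 20 and genus 21. For a general datum of type $+$, it is a reducible curve with a rational component.
3. For a general datum of either type, the point scheme consists of twenty reduced points.

Let $\mathcal M\subset\operatorname{Gr}(6,V\otimes V)$ be the locally closed subscheme on which the degree three and four parts of $T(V)/(R)$ are locally free of ranks 20 and 35. Every flat family of quantum ℙ³s with generating space $V$ maps to $\mathcal M$.

**Theorem 3.** The elliptic Clifford algebras of each type contain a dense open subset of an irreducible component of $\mathcal M$. The two components are distinct, and each has dimension 23, or 8 modulo $\mathrm{PGL}(V)$. If $\lambda$ has infinite order, then $\mathcal M$ is smooth at $A$, every algebra in a Zariski neighbourhood of $A$ is an elliptic Clifford algebra, and $A$ determines its datum up to isomorphism.

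So the line scheme is smooth and irreducible on a nonempty open subset of the moduli space. These algebras are not even limits of algebras with the line scheme predicted in [ChV], and that conjecture is false. Moreover, the condition "twenty points and a one-dimensional line scheme" does not single out one component. I do not classify all components, and the predicted configuration could still be the general one on some other component.

Every three-dimensional quadratic regular ℤ-algebra comes from a graded algebra [BP, VdB]. The analogue in dimension four fails.

**Theorem 4.** Dropping the condition $\bar W=W$ gives a fourteen-parameter family of Koszul AS-regular ℤ-algebras with the Hilbert function of $k[x_1,\dots,x_4]$. If $\lambda$ has infinite order and $W$ is general, this ℤ-algebra is not the ℤ-algebra of any graded algebra.

### Explicit equations

Suppose $\lambda$ is nontrivial. Write $L=H\otimes D$, and let $s,t$ be a basis of $H^0(D)$. Then $U=H^0(H)\otimes H^0(D)$, so $v=s\,a(x)+t\,b(x)$, where $a(x)=a_0+a_1x$ and $b(x)=b_0+b_1x$ for a basis $a_0,a_1,b_0,b_1$ of $V$.

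Put $s\bar s=\ell(x)$, $t\bar t=n(x)$ and $s\bar t=m(x)+y$ with $y$ odd. Then $E$ is the curve $y^2=m^2-\ell n$. For $W=\langle p(x),\,y\,r(x)\rangle$, of type $-$, the relations (1) become two identities in a central variable $x$:
$$\ell\,a^2+m\,(ab+ba)+n\,b^2=p\,z_1,\qquad ab-ba=r\,z_2 .$$
Here $\ell,m,n,r$ are binary quadratics, $m^2-\ell n$ has distinct roots, and $p$ is a binary quartic coprime to $r(m^2-\ell n)$.

## 2. Regularity

We follow the strategy of Shelton and Tingey [ShT]: factor a Koszul algebra by normal quadrics, then dualize. We apply it to the twisted homogeneous coordinate ring [ATV1]
$$B=\bigoplus_{n\ge0}H^0(L_n),\qquad L_n=L\otimes\bar L\otimes L\otimes\cdots\quad(n\text{ factors}),$$
with product $a*b=a\cdot(\sigma^{\deg a})^*b$. Its Hilbert series is $(1+t)^2/(1-t)^2$. For $q\in B_2$ and $u\in B_1$ we have
$$q*u=u*\bar q.\tag{2}$$

The next lemma is standard. We include a short proof.

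**Lemma 2.1.** $B$ is Koszul.

*Proof.* Consider the right modules $N(D)=\bigoplus_{n\ge0}H^0(D\otimes L_n)$ and $P_e=\bigoplus_{n\ge 0} H^0(L_n|_e)$. Line bundles of positive degree have no $H^1$, so there are exact sequences
$$\begin{aligned}
&0\to N(\sigma^*(L\otimes D^{-1}))(-1)\to B^2\to N(D)\to0&&(\deg D=2),\\
&0\to N(D(-e))\to N(D)\to P_e\to0&&(\deg D\ge3),\\
&0\to N(\sigma^*(L(-e)))(-1)\to B\to P_e\to0.
\end{aligned}$$
The first comes from $0\to D^{-1}\to\mathcal O^2\to D\to0$. Iterating it gives a linear resolution of $N(D)$ when $\deg D=2$.

Call a module $i$-linear if $\operatorname{Tor}_j(-,k)$ is concentrated in degree $j$ for all $j\le i$. Each $P_e$ is $0$-linear. If all $P_e$ are $i$-linear, the second sequence shows that all $N(D)$ with $\deg D\ge2$ are $i$-linear. The third then shows that all $P_e$ are $(i+1)$-linear. Hence $B_{\ge1}=N(\bar L)(-1)$ has a linear resolution. ∎

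By (2), $q_1$ and $q_2$ are normal in $B$. Put $\Lambda=B/(q_1,q_2)$. Then the quadratic dual of $\Lambda$ is $A$.

**Lemma 2.2.** The sequence $q_1,q_2$ is regular, and $\Lambda$ is a Koszul Frobenius algebra with Hilbert series $(1+t)^4$.

*Proof.* For a line bundle $F$ on $E$, the bundle $f_*F$ splits. So $\Gamma_*(F)=\bigoplus_{n\in\mathbb Z}H^0(F\otimes M^n)$ is free over $k[q_1,q_2]$. Since $B=\Gamma_*(\mathcal O)\oplus\Gamma_*(L)$, the sequence is regular. This gives the Hilbert series.

The quotient of a Koszul algebra by a regular normal quadric $q$ is Koszul [ShT]. Indeed, this follows by induction from the change-of-rings sequence
$$\operatorname{Tor}^B_i(k,k)\to\operatorname{Tor}^{B/q}_i(k,k)\to\operatorname{Tor}^{B/q}_{i-2}(k,k)(-2).$$

Duality for the finite map $f$ says that the pairing
$$f_*F\otimes f_*F^{-1}\to f_*\mathcal O_E\cong f_*\omega_E\to\mathcal O_{\mathbb P^1}(-2)$$
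is perfect. So it gives a perfect pairing of the free modules $\Gamma_*(F)$ and $\Gamma_*(F^{-1})$, which stays perfect modulo $(q_1,q_2)$. Taking $F=L_i$ shows that multiplication $\Lambda_i\times\Lambda_{4-i}\to\Lambda_4$ is perfect. ∎

The bar involution acts on $\Lambda_4$ by a sign. It exchanges $u*b$ and $b*u$ for $u\in\Lambda_1$ and $b\in\Lambda_3$. So the Nakayama automorphism is scalar, as claimed in the introduction.

**Proposition 2.3.** $A$ is a Koszul quantum ℙ³. We have $z_iv=\chi_ivz_i$ for all $v\in V$, and $z_1,z_2$ is a regular sequence. The quotient
$$C=A/(z_1,z_2)=T(V)/(S)=B^!$$
has $\dim C_n=4n$ for $n\ge1$.

*Proof.* The dual of a Koszul Frobenius algebra satisfies the AS Gorenstein condition [Sm, Proposition 5.10]. Lemma 2.2 gives global dimension four and $h_A=(1-t)^{-4}$.

The elements $z_1,z_2$ form the basis of $S/R=W^*$ dual to $q_1,q_2$. Fix $i$ and $v$. The sum $q_1U+q_2U\subset B_3$ is direct, so there is
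$$\omega\in B_3^*=(S\otimes V)\cap(V\otimes S)\quad\text{with}\quad\omega(q_j*u)=\delta_{ij}v(u).$$
Then $\omega\equiv z_i\otimes v$ modulo $R\otimes V$. By (2), also $\omega\equiv\chi_iv\otimes z_i$ modulo $V\otimes R$. Hence $z_iv=\chi_ivz_i$ in $A$.

Finally, $h_C=1/h_B(-t)=(1-t^2)^2h_A$. For a normal quadric $z$ one has $h_A\le h_{A/z}/(1-t^2)$ coefficientwise, with equality exactly when $z$ is regular. Applying this twice shows that $z_1,z_2$ is a regular sequence. ∎

## 3. The ring $C$ and the proof of Theorem 1

We identify $C$ with a twisted coordinate ring built from a vector bundle of rank two. Similar rings occur for the exotic elliptic algebras of [CS1].

Let $J=\operatorname{Pic}^2E$, and let $\tau$ be the translation
$$\tau(D)=\sigma^*(L\otimes D^{-1})=D\otimes\lambda^{-1}.$$
Fix $o\in E$ and identify $E$ with $J$ by $d\mapsto\mathcal O(o+d)$. Then $\mathcal D=\mathcal O(\Delta+\{o\}\times J)$ is a Poincaré bundle on $E\times J$. It is ample with $\chi(\mathcal D)=1$.

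The direct image $G$ of $\mathcal D$ on $J$ therefore has rank two and degree one, and $H^1(G\otimes\xi)=0$ for all $\xi\in\operatorname{Pic}^0J$. So $G$ has no quotient line bundle of degree at most zero. Thus $G$ is stable.

By the seesaw theorem,
$$\mathcal D\otimes(\sigma\times\tau)^*\mathcal D\cong L\boxtimes T$$
for a line bundle $T$ on $J$. Restricting to $\{e\}\times J$ gives $\deg T=2$. Define an autoequivalence of $\operatorname{coh}J$ by
$$\Sigma F=\tau^*F\otimes T\otimes\tau^*(\det G)^{-1}.$$
It preserves stability and raises slopes by one. Put
$$C'=\bigoplus_{n\ge0}\operatorname{Hom}(G,\Sigma^nG),\qquad ab=\Sigma^{\deg b}(a)\circ b.$$
By stability and Riemann–Roch, $C'_0=k$ and $\dim C'_n=4n$ for $n\geq 1$. Stability also shows that $\mathcal Hom(G,\Sigma^nG)(-Z)$ is globally generated whenever $n\ge\deg Z+2$.

**Proposition 3.1.** $C\cong C'$, and $C$ is noetherian.

*Proof.* Multiplication of sections gives a map $G\otimes\tau^*G\to U\otimes T$. So each $v\in V$ defines
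$$\rho(v):G\to(\tau^*G)^\vee\otimes T\cong\Sigma G.$$
Every section of $L$ is a product $a\bar b$ with $a\in H^0(D)$ and $b\in H^0(\tau D)$ for some $D$. Hence $\rho:V\to C'_1$ is injective, and so bijective.

On the fibre at $D$, the map $\rho(v(e))$ kills $H^0(D(-e))$ and has image in $H^0((\tau D)(-\sigma e))$. Therefore $\rho(v(\sigma e))\rho(v(e))=0$ for all $e$. So $\rho$ extends to a homomorphism $C\to C'$. The Hilbert series agree, so it suffices to show that $C'$ is generated in degree one.

Consider the evaluation map
$$\operatorname{Hom}(\Sigma^{-1}G,G)\otimes\Sigma^{-1}G\to G.$$
Its cone is the image of $G$ under a spherical twist, which is an autoequivalence of the derived category [SeT]. So the cone has only scalar endomorphisms, and is a shift of a simple sheaf. Its rank is $-6$. Hence evaluation is onto, and its kernel $F$ is a simple, hence stable, bundle of slope $-5/6$.

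For $n\ge2$ the slope $\frac12-n$ of $\Sigma^{-n}G$ is smaller than $-5/6$. So $\operatorname{Ext}^1(\Sigma^{-n}G,F)=0$, which gives $C'_n=C'_1C'_{n-1}$.

The bundles $\Sigma^{-n}G$ are stable with slopes tending to $-\infty$. So $(G,\Sigma)$ is ample in the sense of Artin and Zhang, and $C$ is right noetherian [AZ, Theorem 4.5]. Since $S$ is stable under interchanging the tensor factors, $C\cong C^{\mathrm{op}}$. ∎

Let $K=k(J)$, and let $Q=\bigoplus_{n\in\mathbb Z}Q_n$, where $Q_n$ is the space of rational maps $G\to\Sigma^nG$. Then $Q_0=M_2(K)$ and $Q_1$ contains a unit, so $Q$ is graded simple artinian.

By global generation, the poles of a homogeneous element of $Q$ can be cleared, on either side, by a homogeneous element of $C$ that is invertible in $Q$. So $Q$ is the graded ring of fractions of $C$. For $h\in K$ and $a\in Q_n$ we have
$$ha=a\,(h\circ\tau^n).\tag{3}$$

**Lemma 3.2.** Suppose that $\lambda$ has infinite order.

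1. Let $n>0$, and let $c_0,c_1,\ldots\in C_n$ take finitely many values up to scalars. If $c_iV=Vc_{i+1}$ for all $i$, then $c_0=0$. In particular, $C$ has no nonzero homogeneous normal element of positive degree.
2. Let $\chi=\pm1$. Let $\delta:C\to C$ be a linear map of degree two satisfying $\delta(ab)=\delta(a)b+\chi^{\deg a}a\delta(b)$. Then $\delta(a)=ua-\chi^{\deg a}au$ for some $u\in C_2$.

*Proof.* (1) The map $c_0:G\to\Sigma^nG$ fails to be onto at some point $d$, because the ranks agree and the degrees do not. So all elements of $c_0C_m$ map the fibre at $\tau^{-m}d$ into one proper subspace.

Now $c_0C_m=C_mc_m$. For $m\ge2$, global generation forces $c_m$ to vanish at $\tau^{-m}d$. These points are distinct, and the $c_m$ take finitely many values up to scalars. So $c_m=0$ for some $m\geq 2$. Then $c_0C_m=0$, whence $c_0=0$.

(2) The homomorphism
$$a\mapsto\begin{pmatrix}\chi^{\deg a}a&\delta(a)\\0&a\end{pmatrix}$$
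extends to the ring of fractions, so $\delta$ extends to $Q$. Choose $h\in K$ with $h\ne h\circ\tau^2$. Put
$$u=\delta(h)(h-h\circ\tau^2)^{-1}\in Q_2,\qquad\delta'(a)=\delta(a)-ua+\chi^{\deg a}au.$$
By (3), $\delta'(h)=0$. For $h'\in K$, applying $\delta'$ to $hh'=h'h$ gives $\delta'(h')(h-h\circ\tau^2)=0$. So $\delta'$ vanishes on $K$. Applying $\delta'$ to (3) now gives $\delta'(a)(h\circ\tau^{n+2}-h\circ\tau^n)=0$. Hence $\delta'=0$.

Suppose $u$ has a pole at $d$. Choose $m\ge2$ such that $u$ is regular at $\tau^md$. Choose $a\in C_m$ with $\Sigma^2(a)$ invertible at $d$. Then $ua$ is regular at $d$ and $au$ is not, contradicting $\delta(a)\in C$. So $u\in C_2$. ∎

*Proof of Theorem 1.* By Propositions 2.3 and 3.1 and [ATV1, Lemma 8.2], $A$ is noetherian. It is then a domain by [ATV2, Theorem 3.9].

By the Rees lemma, $C$ is AS Gorenstein of injective dimension two. We check that it is Auslander–Gorenstein and Cohen–Macaulay (compare [Le, 5.13]). Let $N$ be a nonzero finitely generated graded $C$-module, and let $j(N)$ be its grade.

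If $N\otimes_CQ\ne0$, then $\operatorname{GKdim}N=2$ and $j(N)=0$. Otherwise $N$ is torsion, its Hilbert function is bounded, and $j(N)>0$.

Since $Q$ is graded semisimple, $\operatorname{Ext}^1(N,C)$ is torsion. By local duality, $\operatorname{Ext}^2(N,C)$ is finite-dimensional. By biduality, $j(N)=2$ holds exactly when $N$ is finite-dimensional. So on both sides
$$j(N)+\operatorname{GKdim}N=2,\qquad\operatorname{GKdim}\operatorname{Ext}^i(N,C)\le2-i.$$
These give the Auslander and Cohen–Macaulay conditions for graded modules, which suffices [Le, §§3, 5]. Both conditions lift along the regular normal elements $z_2,z_1$ [Le, Theorem 5.10].

If $\lambda$ has infinite order, the centre of $C$ is $k$ by Lemma 3.2(1). So $A$ is not finite over its centre. ∎

## 4. Lines and points: proof of Theorem 2

The line bundle $M$ embeds $E$ in $\mathbb P(S)=\mathbb P^7$ by $e\mapsto v(e)\otimes v(\sigma e)$. Note that $L\otimes\bar L^{-1}\cong\lambda^2$. We need the following classical determinantal description of the secant variety.

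**Lemma 4.1.** If $\lambda^2\not\cong\mathcal O$, the scheme of tensors of rank at most two in $\mathbb P(S)$ is the secant variety $\operatorname{Sec}E$. The tensors of rank one are the points of $E$.

*Proof.* Regard $0\neq\omega\in S$ as a bilinear form on $H^0(L)\times H^0(\bar L)$. If it has rank at most two, its left kernel contains a pencil $P$. The base divisor $Z$ of $P$ has degree at most two. Tensor
$$0\to L^{-1}(Z)\to P\otimes\mathcal O\to L(-Z)\to0$$
with $\bar L$. Since $H^1(\bar L\otimes L^{-1}(Z))=0$, we get $P\cdot H^0(\bar L)=H^0(M(-Z))$. So $Z\ne0$ and $\omega$ lies in the span of $Z$.

Conversely, $L$ and $\bar L$ are very ample. So a point of a secant or tangent line has rank one if it lies on $E$, and rank two otherwise.

The determinantal scheme is therefore supported on the threefold $\operatorname{Sec}E$, which has the expected codimension four. So it is Cohen–Macaulay of degree 20, the degree of the variety of $4\times4$ matrices of rank at most two. By the double point formula, $\operatorname{Sec}E$ also has degree $\binom72-1=20$. Hence the scheme is reduced. ∎

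**Part (1).** The line scheme is $\operatorname{Sec}E\cap\mathbb P(R)$. It misses $E$, because $W$ has no base points.

Every divisor of degree four imposes independent conditions on $M$. So the $\mathbb P^1$-bundle
$$\{(Z,\omega):Z\in\operatorname{Sym}^2E,\ \omega\in\mathbb P(H^0(M|_Z)^*)\}$$
maps to $\operatorname{Sec}E$ isomorphically over $\operatorname{Sec}E\smallsetminus E$ [Be, §1]. In this bundle, the line scheme is defined by the condition that $\omega$ kills the image of $W\to H^0(M|_Z)$.

This is a map of rank two bundles on $\operatorname{Sym}^2E$, and it vanishes nowhere. So the line scheme projects isomorphically onto the zero scheme of its determinant. That zero scheme is $X_f$.

**Part (2).** Call $f$ *simply branched* if it has sixteen distinct branch values. We first show that $X_f$ is then smooth and irreducible of genus 21.

At a point $e+e'$ with $e\ne e'$, the curve $X_f$ has local equation $f(e)-f(e')=0$. It is smooth there, because $e$ and $e'$ cannot both be critical. At a point $2e$, choose a formal coordinate $w$ with $f=w^2$. The equation is then $w_1+w_2=0$, which is smooth in $\operatorname{Sym}^2E$.

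The monodromy group of $f$ is transitive and generated by transpositions, so it is $S_8$. Hence the cover $X_f\to\mathbb P^1$, of degree 28, is connected. Over each branch value it has six simple ramification points. Therefore
$$2g-2=-56+16\cdot6=40,$$
so $g=21$. The degree in $\mathbb P(R)$ is 20 by Lemma 4.1. So far we have not used $\bar W=W$.

Simple branching is an open condition, and the data of each type form an irreducible family (see §5). So for type $-$ one example suffices. The condition is defined over $\mathbb Q$, so we may look for the example over $\mathbb C$. The permutations
$$(12)(34)(56)(78),\ \ (12)(34),\ \ (56),\ (78),\ (23),\ (23),\ (45),\ (45),\ (67),\ (67)$$
have product one and generate a transitive group. By the Riemann existence theorem, they are the monodromy of a connected cover of degree eight. We take the first two branch values to be $\infty$ and $0$.

The total ramification is $4+2+8=14$, so the cover has genus zero. It is therefore a rational function $c\,r^2/p^2$, where $c,r,p$ are binary forms of degrees $4,2,4$ and $crp$ has distinct roots.

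Take $E:y^2=c(x)$ and $f=yr/p$. This pencil has type $-$ and $f^2=cr^2/p^2$. So $f$ is branched at both square roots of each of the other eight branch values. It is therefore simply branched.

For type $+$, the map $f$ factors through $x$. So $X_f$ contains the rational curve $\{e+\sigma e\}$. That curve has degree 4 over $\mathbb P^1$, while a general fibre of $X_f\to\mathbb P^1$ has 28 distinct points. So $X_f$ is reducible.

**Part (3).** The zero scheme of $R$ in $\mathbb P(U)\times\mathbb P(U)$ is
$$\Gamma=\{(u,u'):u\bar u'\in W\}.$$
It is symmetric, since $\bar W=W$. The fibres of its projections are linear spaces, and they have dimension zero because $W$ has no base points. So $\Gamma$ is the graph of an involution, and it is the point scheme [ATV1, §3].

Let $Y\subset\operatorname{Sym}^4E\times\operatorname{Sym}^4E$ be the preimage of the line $\mathbb P(W)\subset\operatorname{Sym}^8E$ under addition of divisors. It is finite, flat and generically étale over that line. So $Y$ is a reduced curve. The scheme $\Gamma$ is the fibre over $L$ of the map $Y\to\operatorname{Pic}^4E$ given by $(Z,Z')\mapsto\mathcal O(Z)$.

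Since $M\cong H^4$ for every $L$, we can vary $L$ while keeping $(E,\sigma,W)$ fixed. By generic smoothness, $\Gamma$ is finite and reduced for all but finitely many $L$. It is cut out by six divisors of bidegree $(1,1)$, so it has $\binom63=20$ points. ∎

**Remark.** This picture suggests the origin of the pattern seen in [ChV]. Adding $x_1^2$ and $x_2^2$ to the relations of their algebra $\mathcal A(\gamma)$ gives an eight-dimensional space. Its rank one locus is a cycle of four conics, a singular curve of genus one and degree eight. The joins of adjacent conics are four cubic threefolds, and the joins of opposite conics are two quartic threefolds. Their linear sections have the degrees of the six curves in the conjecture.

## 5. Deformations: proof of Theorem 3

Fix $V$. Smooth elliptic quartic curves in $\mathbb P(V)$ form an irreducible family of dimension 16. The choice of $\sigma$ adds one parameter. The pencil $W$ varies in an open subset of $\operatorname{Gr}(2,5)$ for type $+$, and of $\mathbb P^4\times\mathbb P^2$ for type $-$. So the data of each type form an irreducible variety $\mathcal P^\pm$ of dimension $16+1+6=23$. Theorem 1 gives morphisms $\mathcal P^\pm\to\mathcal M$.

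**Lemma 5.1.** If $\lambda$ has infinite order, then $R$ determines the datum.

*Proof.* Suppose a second datum gives the same $R$. Its normal quadrics $z_1',z_2'$ vanish in $C$ by Lemma 3.2(1). Hence $S'=S$. By Lemma 4.1, the rank one locus of $\mathbb P(S)$ is the graph of $\sigma$ on $E\subset\mathbb P(V)$. Finally $W=R^\perp\subset S^*$. ∎

It remains to bound the tangent space of $\mathcal M$. We first bound the deformations of $B$. Let $I=S^\perp\subset U\otimes U$ be its relation space. A first-order deformation of $I$ is a linear map $\varphi:I\to B_2$. If the degree three part of the deformed algebra is free over $k[\varepsilon]$, then
$$(\varphi\otimes1)(\omega)=(1\otimes\varphi)(\omega)\ \text{ in }B_3\quad\text{for all }\omega\in(I\otimes U)\cap(U\otimes I).\tag{4}$$

**Lemma 5.2.** The solutions of (4) form a space of dimension at most 17.

*Proof.* Use the bar to identify the second tensor factor with $\bar U=H^0(\bar L)$. Products in $B$ then become ordinary products of sections.

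Let $\mathcal N$ be the normal bundle of $E$ in $\mathbb P^3\times\mathbb P^3$, embedded by $(L,\bar L)$. It has rank five and degree 32, and it is a quotient of $L^{\oplus4}\oplus\bar L^{\oplus4}$. So $h^0(\mathcal N)=32$.

Differentiation gives a map $I\otimes\mathcal O\to\mathcal N^\vee\otimes M$. Its kernel at $e$ is
$$I_e=\ker\big(H^0(L(-e))\otimes H^0(\bar L(-e))\to H^0(M(-2e))\big).$$
Multiplication of sections of two degree three bundles is onto, so $\dim I_e=9-6=3$. Since $\dim I=8$, the differentiation map is onto. Hence the space
$$\Phi=\{\varphi:I\to H^0(M)\ :\ \varphi(r)(e)=0\text{ for all }e\in E,\ r\in I_e\}$$
is isomorphic to $H^0(\mathcal N)$ and has dimension 32.

*Step 1: every solution of (4) lies in $\Phi$.* Let $D$ have degree two. Take a basis $s,t$ of $H^0(D)$ and a basis $b,b'$ of $H^0(\bar L\otimes D^{-1})$. Take nonzero sections $a$ of $L\otimes D^{-1}$ and $c$ of $L\otimes\bar L^{-1}\otimes D$. Put $r=as\otimes tb-at\otimes sb$ and
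$$\begin{aligned}\omega&=r\otimes b'c-(as\otimes tb'-at\otimes sb')\otimes bc\\&=as\otimes(tb\otimes b'c-tb'\otimes bc)-at\otimes(sb\otimes b'c-sb'\otimes bc).\end{aligned}\tag{5}$$
The two expressions show that (4) applies to $\omega$.

Given $e$, arrange that $a(e)=b(e)=0$ and $b'(e)c(e)\ne0$. Then $r\in I_e$. The right side of (4) is divisible by $a$, so evaluating (4) at $e$ gives $\varphi(r)(e)=0$.

The tensor $r$ determines the pencil $aH^0(D)$, and hence $D$. So $D\mapsto[r]$ is an injective morphism $\operatorname{Pic}^2E\to\mathbb P(I_e)=\mathbb P^2$. Its image cannot lie in a line. These tensors therefore span $I_e$, and $\varphi\in\Phi$.

*Step 2: a fifteen-dimensional subspace of $\Phi$ contains no nonzero solution.* For $g\in\operatorname{End}\bar U$, let $\varphi_g(r)$ be the image of $(1\otimes g)r$ in $B_2$. Clearly $\varphi_g\in\Phi$, and $\varphi_g=0$ when $g$ is scalar. It suffices to show that $g$ is scalar whenever $\varphi_g$ solves (4).

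For $\varphi_g$ the right side of (4) is zero, because $\omega\in I\otimes U$. Substituting (5) and cancelling $ac$ gives
$$sb'\,g(tb)-tb'\,g(sb)-sb\,g(tb')+tb\,g(sb')=0.$$
Choose the bases so that $s(e)=b(e)=0$. Then $t(e)b'(e)\neq 0$, so $g(sb)(e)=0$.

As $D$ varies, $sb$ runs over all nonzero sections of $\bar L(-2e)$. So $g$ maps $H^0(\bar L(-2e))$ into $H^0(\bar L(-e))$ for every $e$. This says that the vector field defined by $g$ on $\mathbb P^3$ is tangent to $E$. The stabilizer of $E$ in $\mathrm{PGL}_4$ is finite, and the characteristic is zero. Hence $g$ is scalar.

The two steps bound the dimension by $32-15=17$. ∎

**Proposition 5.3.** If $\lambda$ has infinite order, then $\dim T_R\mathcal M\le23$.

*Proof.* A tangent vector is a quadratic algebra $A_\varepsilon$ over $k[\varepsilon]$ that deforms $A$ and is free in degrees at most four. Let $R_\varepsilon$ be its relation module.

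*Step 1: the quotient $C$ deforms with $A$.* Choose lifts $\tilde z_i$ of $z_i$. Define $\delta_i:V\to A_3$ by
$$\tilde z_iv-\chi_iv\tilde z_i=\varepsilon\,\delta_i(v).$$
Extend $\delta_i$ to $T(V)$ by the rule $\delta_i(ab)=\delta_i(a)b+\chi_i^{\deg a}a\delta_i(b)$. Commute $\tilde z_i$ past an element of $R_\varepsilon$. Freeness in degree four then shows that $\delta_i(R)=0$. So $\delta_i$ is defined on $A$.

Apply $\delta_i$ to $z_jv=\chi_jvz_j$ and pass to $C$. This gives $\delta_i(z_j)v=\chi_i\chi_jv\,\delta_i(z_j)$ in $C$. By Lemma 3.2(1), $\delta_i(z_j)$ vanishes in $C$. So $\delta_i$ descends to $C$.

By Lemma 3.2(2), the induced map is the twisted commutator with some $u_i\in C_2$. Lift $u_i$ to $A_2$ and replace $\tilde z_i$ by $\tilde z_i-\varepsilon u_i$. We then have $\delta_i(V)\subset z_1V+z_2V$.

The degree three part of the ideal $(\tilde z_1,\tilde z_2)$ is now spanned over $k[\varepsilon]$ by $\tilde z_1V$ and $\tilde z_2V$. Since $z_1V+z_2V$ has dimension eight, this is a free direct summand. Thus $R_\varepsilon$ lies in a deformation $S_\varepsilon$ of $S$ whose quadratic algebra is free in degree three.

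*Step 2: counting.* Let $\mathcal T$ be the vector space of first-order deformations of the flag $R\subset S$ for which both quadratic algebras are free in degree three. By Step 1, $\dim T_R\mathcal M\le\dim\mathcal T$.

Freeness in degree three passes to quadratic duals. Indeed, let $P,P'$ be direct summands of a finite free $k[\varepsilon]$-module $F$. The map $P\to F/P'$ has free cokernel if and only if its transpose does. The two cokernels are $F/(P+P')$ and $F^*/(P^\perp+P'^\perp)$.

So an element of $\mathcal T$ gives deformations of $B$ and $\Lambda$ that are free in degree three. By Lemma 5.2, the resulting deformations of $B$ form a space of dimension at most 17.

Suppose the deformation of $I$ is zero. Then the flag is described by a map $\psi:W\to\Lambda_2$, which replaces $q_i$ by $q_i+\varepsilon\psi(q_i)$. Freeness in degree three and (2) give
$$0=\psi(q_i)*u-\chi_iu*\psi(q_i)=\big(\psi(q_i)-\chi_i\overline{\psi(q_i)}\big)*u\quad\text{in }\Lambda_3$$
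for all $u\in U$. Since $\Lambda$ is Frobenius, $\psi(q_i)$ has the same parity as $q_i$.

The even and odd parts of $\Lambda_2$ have dimensions $(3,3)$ for type $+$ and $(4,2)$ for type $-$. In either case $\psi$ lies in a space of dimension six. Hence $\dim\mathcal T\le17+6=23$. ∎

*Proof of Theorem 3.* Each $\mathcal P^\pm$ contains points at which $\lambda$ has infinite order. By Lemma 5.1, such a point is a whole fibre of $\mathcal P^\pm\to\mathcal M$. So the closure of the image has dimension 23.

By Proposition 5.3, $\mathcal M$ is smooth of dimension 23 at the image of such a point. The closure of the image is therefore an irreducible component. Near the point, $\mathcal P^\pm\to\mathcal M$ is a quasi-finite dominant map to a smooth variety, so it is open.

The stabilizer of a datum in $\mathrm{PGL}(V)$ is finite, which leaves $23-15=8$ moduli.

Finally, $R$ is stable under interchanging the tensor factors. Its symmetric and antisymmetric parts have dimensions $(3,3)$ for type $+$ and $(4,2)$ for type $-$. These are disjoint closed conditions, so the two components are distinct. ∎

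## 6. ℤ-algebras: proof of Theorem 4

Let $W\subset H^0(M)$ be any base-point-free pencil. Let $\mathbb A(W)$ be the quadratic ℤ-algebra with $\mathbb A_{i,i+1}=V$. Its relations starting at $i$ are $W^\perp\subset S$ for even $i$, and $\bar W^\perp\subset S$ for odd $i$.

**Regularity.** The quadratic dual of $\mathbb A(W)$ is $\mathbb B/(W)$, where
$$\mathbb B_{ij}=H^0\big((\sigma^i)^*L\otimes\cdots\otimes(\sigma^{j-1})^*L\big)$$
with ordinary multiplication of sections. The algebra $\mathbb B$ is isomorphic to the ℤ-algebra of $B$, so it is Koszul. Each element of $W$ is central in $\mathbb B$.

The proof of Lemma 2.2 uses only freeness over $k[q_1,q_2]$, change of rings and duality for $f$. It therefore shows that $\mathbb B/(W)$ is Koszul, with dimensions $1,4,6,4,1$ and perfect multiplication pairings into degree four.

So $\mathbb A(W)$ is Koszul with the required Hilbert function. The pairings identify the dual of the Koszul resolution of a simple right module with the Koszul resolution of a simple left module. This is the Gorenstein condition.

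The proof of Proposition 2.3 gives elements $z_j^{(i)}\in\mathbb A_{i,i+2}$, for $j=1,2$, with $z_j^{(i)}v=vz_j^{(i+1)}$. They are 2-periodic in $i$, and the quotient by them is the ℤ-algebra of $C$.

**Isomorphisms.** Assume that $\lambda$ has infinite order and that $f$ is simply branched. The second condition holds for general $W$, by the example in §4.

We claim that the stabilizer of $W^\perp$ in $\mathrm{PGL}(V)^2$ is finite. It acts on the curve $X_f$, which has genus 21 and so has finitely many automorphisms. An element acting trivially preserves the secant line of each $Z\in X_f$ in both copies of $\mathbb P^3$. A general point of $E$ is the intersection of two such lines. So the element is the identity, which proves the claim. The same holds for $\bar W$.

An isomorphism from another algebra $\mathbb A'$ of our family to $\mathbb A(W)$ is a sequence $g_i\in\mathrm{GL}(V)$ matching the relations. By the claim, the $g_i$ take finitely many values up to scalars. So Lemma 3.2(1) applies to the images in $C_2$ of the elements $z_j'^{(i)}$, and these images vanish.

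Hence $g_0\otimes g_1$ carries $S'$ to $S$. By Lemma 4.1, it induces an isomorphism
$$(E',L',\bar L',W')\cong(E,L,\bar L,W).$$
These tuples depend on $1+1+12=14$ parameters: the curve, the class of $L\otimes\bar L^{-1}$, and $W\in\operatorname{Gr}(2,8)$.

**Non-periodicity.** The ℤ-algebra of a graded algebra is isomorphic to its shift by one. The shift of $\mathbb A(W)$ is $\mathbb A(\bar W)$. An isomorphism between the two would give an automorphism $\alpha$ of $E$ that preserves $L$ and $\bar L$ and carries $W$ to $\bar W$.

Then $\alpha\sigma$ preserves $M$ and $W$. It is not the identity, because $\bar L\not\cong L$. But the automorphisms of $E$ preserving $M$ form a finite group, which acts faithfully on $\operatorname{Gr}(2,H^0(M))$. A general $W$ has trivial stabilizer, so no such $\alpha$ exists. ∎
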